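# Error exponents and optimal anytime-valid tests for arbitrary composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error exponents for testing an arbitrary class $\mathcal P$ of i.i.d. laws against an arbitrary class $\mathcal Q$, on any measurable space. Exponents exceeding $(a,b)$ are achievable if and only if the Kullback–Leibler neighbourhoods of radius $a$ around $\mathcal P$ and radius $b$ around $\mathcal Q$ can be distinguished at all. This gives the Chernoff–Stein lemma with strong converse, the Hoeffding trade-off and the Chernoff exponent, with no convexity, compactness or domination. A single e-process attains all these exponents, together with the minimax expected sample size. When one hypothesis is simple or setwise compact, we obtain single-letter formulas. One consequence is that the regularized optimal growth rate of Ram and Ramdas is a one-observation projection. The main tool is a finite-sample Sanov inequality for U-statistics whose constants do not depend on the law or the sample space.

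## 1. The problem and previous results

Let $\mathcal P$ and $\mathcal Q$ be nonempty sets of probability measures ("laws") on a measurable space $(\mathsf X,\mathcal B)$. We observe i.i.d. data $X_1,X_2,\dots$. A test $\varphi:\mathsf X^n\to[0,1]$ has worst-case errors
$$e_0(\varphi)=\sup_{P\in\mathcal P}P^n\varphi,\qquad e_1(\varphi)=\sup_{Q\in\mathcal Q}Q^n(1-\varphi).$$
How fast can these errors decay, and can an anytime-valid test match that speed?

For simple hypotheses, Forré [1] showed that the type-II exponent of test supermartingales has supremum $\mathrm{KL}(P\|Q)$. He also showed that the growth-optimal bet falls short of this value. He left the composite case open. The best previous results on it are the following.

* **Regular problems.** On a finite alphabet, Hoeffding's method of types [2] shows that the exponents are those of the hardest pair $(P,Q)$. Extensions to general spaces impose convexity, compactness or approximation conditions, or weaken the notion of optimality [3, 4, 5]. Recent exact results with two composite hypotheses concern finite alphabets [6, 7].
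* **Failure of the pairwise formula.** Mosonyi, Szilágyi and Weiner [8] showed that on infinite spaces the true exponents can be strictly smaller than the worst pairwise ones.
* **Qualitative theory.** Whether two arbitrary classes can be distinguished at all is understood through Le Cam and Schwartz [9] and Larsson, Ruf and Ramdas [10].
* **An arbitrary null against one law $Q$.** Ram and Ramdas [11] identified the optimal growth rate of evidence as the regularized quantity
$$\Gamma(Q)=\lim_{n\to\infty}\frac1n\sup\Big\{Q^n\log E:\ E\ge0,\ \sup_{P\in\mathcal P}P^nE\le1\Big\}.$$
It is also the exponent of $e_0$ at fixed $e_1$, with a strong converse [11], [12, Thm. 3.8]. Ramdas [13] showed that one e-process attains $\Gamma(Q)$, and the corresponding expected sample size, throughout any class of alternatives that is separable in total variation.

The assumption-free theory thus covers one endpoint of the trade-off curve, when one hypothesis is simple. We determine the whole curve, with both hypotheses arbitrary.

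Regularizing a Chernoff bound cannot give this curve. Such a bound is a supremum of affine functions of the type-I exponent, hence convex. The true curve can be nonconvex even on a finite alphabet [14].

## 2. Results

A *kernel of order $k$* is a measurable map $h:\mathsf X^k\to[0,1]$. Write $R[h]=\int h\,dR^k$. Let $U_n(h)$ be the average of $h(X_{i_1},\dots,X_{i_k})$ over all ordered $k$-tuples of distinct indices in $\{1,\dots,n\}$. Under any law $R$ it has mean $R[h]$ and variance at most $k/(4n)$.

Two sets of laws $\mathcal A,\mathcal A'$ are *distinguishable* if some kernel $h$ satisfies
$$\sup_{R\in\mathcal A}R[h]<\inf_{R\in\mathcal A'}R[h].$$
By thresholding $U_n(h)$ for a large $n$, we can then make the left side at most $1/4$ and the right side at least $3/4$. We say that such a kernel *separates* the two sets.

Define
$$B(\mathcal P,a)=\{R:\ \mathrm{KL}(R\|P)\le a\text{ for some }P\in\mathcal P\},$$
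$$\mathcal R=\{(a,b)\in[0,\infty)^2:\ B(\mathcal P,a)\text{ and }B(\mathcal Q,b)\text{ are distinguishable}\}.$$
With $\sup\emptyset=0$, put
$$H(a)=\sup\{b:(a,b)\in\mathcal R\},\qquad S=H(0),$$
$$G=\sup\{a:(a,0)\in\mathcal R\},\qquad C=\sup\{a:(a,a)\in\mathcal R\}.$$
These values may be infinite. Let $\beta_n(\alpha)$ be the infimum of $e_1(\varphi)$ over tests on $n$ observations with $e_0(\varphi)\le\alpha$.

**Theorem 1 (all error exponents).** *For arbitrary $\mathcal P,\mathcal Q$ and $a,b\ge0$, the following are equivalent.*

1. *$(a,b)\in\mathcal R$.*
2. *There are $\eta>0$ and tests $\varphi_n$ with $e_0(\varphi_n)\le e^{-n(a+\eta)}$ and $e_1(\varphi_n)\le e^{-n(b+\eta)}$ for all large $n$.*
3. *The same holds for infinitely many $n$.*

*In statement 2 one may take $\varphi_n=\mathbf 1\{U_n(h)>1/2\}$, for any kernel $h$ separating the two neighbourhoods. Moreover:*

* *(Stein, with strong converse.) For every $\alpha\in(0,1)$, $-\frac1n\log\beta_n(\alpha)\to S$.*
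* *(Hoeffding.) For $a>0$, all limit points of $-\frac1n\log\beta_n(e^{-na})$ lie in $[H(a),H(a-)]$. The limit is therefore $H(a)$ for all but countably many $a$.*
* *(Chernoff.) $-\frac1n\log\inf_{\varphi_n}\max\{e_0(\varphi_n),e_1(\varphi_n)\}\to C$.*

By symmetry, $G$ is the exponent of $e_0$ at any fixed $e_1\in(0,1)$.

An *e-process* for $\mathcal P$ is a nonnegative adapted process whose expectation at every stopping time is at most one under every $P\in\mathcal P$. A stopping time $\sigma$ has *level* $\alpha$ if $P^\infty(\sigma<\infty)\le\alpha$ for all $P\in\mathcal P$.

**Theorem 2 (one e-process is optimal in every regime).** *For arbitrary $\mathcal P,\mathcal Q$ there is a nondecreasing e-process $W_n\ge1/2$ such that, for every $(a,b)\in\mathcal R$,*
$$\sup_{Q\in\mathcal Q}Q^n(W_n\le e^{na})\le e^{-nb}\qquad\text{for all large }n.\tag{1}$$
*The level-$\alpha$ stopping times $\tau_\alpha=\inf\{n:W_n>1/\alpha\}$ satisfy*
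$$\lim_{n\to\infty}-\frac1n\log\sup_{Q\in\mathcal Q}Q^\infty(\tau_\alpha>n)=S\qquad\text{for every }\alpha\in(0,1),\tag{2}$$
$$\lim_{\alpha\downarrow0}\ \frac{\sup_{Q\in\mathcal Q}\mathbb E_Q\tau_\alpha}{\log(1/\alpha)}=\frac1G.\tag{3}$$
*No family of level-$\alpha$ stopping times improves either limit.*

So the conflict between growth and type-II exponent that [1] finds for a repeated bet disappears, to first order, in every i.i.d. problem.

Passing from test supermartingales to e-processes is necessary, for the reason identified in [15]. For example, every test supermartingale for $\{\mathrm{Bern}(1/4),\mathrm{Bern}(3/4)\}$ is also one for $\mathrm{Bern}(1/2)$.

For the single-letter formulas, let $\mathcal P^\sharp$ be the set of finite measures $\nu$ on $\mathsf X$ such that
$$\int h\,d\nu^k\le\sup_{P\in\mathcal P}P[h]\qquad\text{for every }k\text{ and every kernel }h\text{ of order }k.$$
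These are the subprobability measures all of whose tensor powers lie in the effective null of Larsson, Ramdas and Ruf [16]. Set $\mathrm{KL}(R\|\nu)=\int\log(dR/d\nu)\,dR$ if $R\ll\nu$, and $\infty$ otherwise. Define
$$d(R)=\inf_{\nu\in\mathcal P^\sharp}\mathrm{KL}(R\|\nu).$$

Call $\mathcal Q$ *setwise compact* if its densities with respect to some law $\mu$ form a weakly compact subset of $L^1(\mu)$. Finite classes and total-variation compact families qualify. Convexity is not required.

**Theorem 3 (single-letter formulas).** *Let $\mathcal P$ be arbitrary.*

*(a) For every law $Q$,*
$$\Gamma(Q)=d(Q)=\min_{\nu\in\mathcal P^\sharp}\mathrm{KL}(Q\|\nu).$$
*The function $d$ is the lower semicontinuous envelope of $R\mapsto\inf_{P\in\mathcal P}\mathrm{KL}(R\|P)$ in the topology generated by the maps $R\mapsto R[h]$. In particular, $\Gamma(Q)=\inf_{P\in\mathcal P}\mathrm{KL}(Q\|P)$ if and only if that function is lower semicontinuous at $Q$ in this topology.*

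*(b) If $\mathcal Q$ is setwise compact, then, with $\min\emptyset=\infty$,*
$$H(a)=\min\{\mathrm{KL}(R\|Q):\ Q\in\mathcal Q,\ \nu\in\mathcal P^\sharp,\ R\text{ a law with }\mathrm{KL}(R\|\nu)\le a\},$$
$$S=\min\{\mathrm{KL}(P\|Q):\ Q\in\mathcal Q,\ P\in\mathcal P^\sharp,\ P(\mathsf X)=1\}.$$

The alternative need not be known.

**Theorem 4 (universality).** *Let $\mathcal B$ be countably generated, $\mu$ a $\sigma$-finite measure, and $\mathcal P$ arbitrary. There is one e-process for $\mathcal P$ that satisfies (1)–(3) with $\mathcal Q=\{Q\}$, simultaneously for every law $Q\ll\mu$.*

For example, every null hypothesis on $\mathbb R^p$ has an e-process with the best possible type-II exponent against every alternative that has a density. Simultaneous attainment of (3) alone is due to [13].

All four theorems rest on the following inequality. It says that any event of probability above roughly $e^{-nr}$ contains a sample that looks typical for some law within relative entropy $r$ of the truth.

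**Theorem 5 (distribution-free Sanov inequality).** *Let $h_1,\dots,h_m$ be kernels of order at most $k\le n$, let $r>0$, and put*
$$\varepsilon_n=k\sqrt{\frac{(k-1)r+\log(2mn)}{2(n-k+1)}}+\frac{k(k-1)}{2n}.$$
*Let $P$ be any law, and let $A\subseteq\mathsf X^n$ be measurable with $P^n(A)>e^{-(n-1)r}$. Then there are $x\in A$ and a law $R$ with*
$$\mathrm{KL}(R\|P)\le r,\qquad\max_{j\le m}\big|U_n(h_j)(x)-R[h_j]\big|\le\varepsilon_n .$$

For a fixed law, the large deviation principle for U-statistics is known [17]. An arbitrary composite hypothesis needs a bound that is uniform in the law, which Theorem 5 supplies.

We use the Donsker–Varadhan formula throughout. For a law $R$ and a finite measure $\nu$,
$$\mathrm{KL}(R\|\nu)=\sup_{u\text{ bounded measurable}}\{Ru-\log\nu e^u\}.\tag{4}$$
It shows that $\mathrm{KL}$ is jointly lower semicontinuous under setwise convergence and nonincreasing in $\nu$.

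## 3. Proof of Theorem 5

We condition on $A$, as in Csiszár [18], and take $R$ to be the average of the one-step conditional laws. The error is a mixture of martingales whose mixing law depends on the future. We control it by the PAC-Bayesian change of measure for martingales [19].

We may assume that every kernel is symmetric and has order exactly $k$. Adding dummy arguments and symmetrizing changes neither $U_n(h)$ nor $R[h]$.

**Step 1: the candidate law.** Let $M=P^n(\,\cdot\mid A)$. The density of its first $t$ coordinates with respect to $P^t$ is
$$z_t(x_1,\dots,x_t)=\frac1{P^n(A)}\int\mathbf 1_A(x_1,\dots,x_t,y)\,P^{n-t}(dy).$$
Define the random law
$$M_t(dx)=\frac{z_t(X_1,\dots,X_{t-1},x)}{z_{t-1}(X_1,\dots,X_{t-1})}\,P(dx),$$
with $M_t=P$ when the denominator vanishes. Under $M$, this is the conditional law of $X_t$ given the past. Put
$$\bar R=\frac1n\sum_{t=1}^nM_t,\qquad K=\frac1n\sum_{t=1}^n\mathrm{KL}(M_t\|P).$$
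Convexity gives $\mathrm{KL}(\bar R\|P)\le K$. The chain rule gives
$$n\,\mathbb E_MK=\mathrm{KL}(M\|P^n)=-\log P^n(A)<(n-1)r.$$
By Markov's inequality,
$$M(K\le r)>1/n.\tag{5}$$

**Step 2: interpolation.** Fix one of the kernels, $h$. For $0\le t\le n$, let $\xi_i^t=\delta_{X_i}$ if $i\le t$, and $\xi_i^t=M_i$ if $i>t$. Let $V_t$ be the average of
$$\int h\,d(\xi^t_{i_1}\otimes\dots\otimes\xi^t_{i_k})$$
over ordered $k$-tuples of distinct indices. Then $V_n=U_n(h)$.

At $t=0$, averaging over all $k$-tuples instead would give $\bar R[h]$. The fraction of tuples with a repeated index is at most $k(k-1)/(2n)$, so
$$|V_0-\bar R[h]|\le\frac{k(k-1)}{2n}.\tag{6}$$

Let $\mathcal J$ be the set of ordered $(k-1)$-tuples of distinct indices, and let $n'=n-k+1$. For $J=(j_1,\dots,j_{k-1})\in\mathcal J$, $y\in\mathsf X^{k-1}$ and $t\notin J$, define
$$g_t^{J,y}(x)=h(x,w_1,\dots,w_{k-1}),\qquad w_l=\begin{cases}X_{j_l},&j_l<t,\\ y_l,&j_l>t.\end{cases}$$
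For fixed $(J,y)$, this function is determined by $X_1,\dots,X_{t-1}$. Put
$$N_h(J,y)=\frac1{n'}\sum_{t\notin J}\Big(g_t^{J,y}(X_t)-M_t\,g_t^{J,y}\Big).$$

There are $n'|\mathcal J|$ ordered $k$-tuples of distinct indices. Only those containing $t$ contribute to $V_t-V_{t-1}$. Writing $M_J=M_{j_1}\otimes\dots\otimes M_{j_{k-1}}$, the symmetry of $h$ gives
$$V_t-V_{t-1}=\frac k{n'|\mathcal J|}\sum_{J\not\ni t}\int\Big(g_t^{J,y}(X_t)-M_t\,g_t^{J,y}\Big)M_J(dy).$$
Summing over $t$, we obtain the pathwise identity
$$V_n-V_0=k\int N_h\,d\pi.\tag{7}$$
Here $\pi$ is the random law of $(J,y)$ under which $J$ is uniform on $\mathcal J$ and $y\sim M_J$.

Let $\pi_0$ be the nonrandom law under which $J$ is uniform and $y\sim P^{k-1}$. Each entry of $J$ is uniform on $\{1,\dots,n\}$, so
$$\mathrm{KL}(\pi\|\pi_0)=(k-1)K.\tag{8}$$

**Step 3: change of measure.** For fixed $(J,y)$, the variable $n'N_h(J,y)$ is a sum of $n'$ martingale differences under $M$. Each lies conditionally in an interval of length one. Hoeffding's lemma gives
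$$\mathbb E_M\,e^{\pm\lambda N_h(J,y)}\le e^{\lambda^2/(8n')}.$$
Set $c=(k-1)r+\log(2mn)$ and $\lambda=\sqrt{8n'c}$, and define
$$Z=\frac1{2m}\sum_{j=1}^m\sum_{s=\pm1}\int e^{s\lambda N_{h_j}-\lambda^2/(8n')}\,d\pi_0 .$$
By Tonelli's theorem $\mathbb E_MZ\le1$, so $M(Z>n)\le1/n$. By (5) and $M(A)=1$, there is a point $x\in A$ at which both $K\le r$ and $Z\le n$.

At this point, (4) and (8) give, for every $j$,
$$\lambda\Big|\int N_{h_j}\,d\pi\Big|\le(k-1)r+\log(2mn)+\frac{\lambda^2}{8n'}=2c.$$
Thus $|\int N_{h_j}\,d\pi|\le\sqrt{c/(2n')}$. Together with (6) and (7), this proves the theorem with $R=\bar R(x)$. ∎

## 4. Proof of Theorem 1

The first lemma turns robustness into an error exponent. It is related in spirit to the use of subsampling against adaptive adversaries by Blanc and Valiant [20].

**Lemma 6.** *Let $h$ have order $k$, and suppose $R[h]\le1/4$ on $B(\mathcal P,a)$. Put $\eta=1/(144k^2)$. Then $R[h]\le1/3$ on $B(\mathcal P,a+2\eta)$. Moreover, there is $n_0$ depending only on $k$ and $a$ such that*
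$$\sup_{P\in\mathcal P}P^n\big(U_n(h)\ge\tfrac12\big)\le e^{-n(a+\eta)}\qquad\text{for }n\ge n_0.$$

*Proof.* Suppose $\mathrm{KL}(R\|P)\le a+2\eta$ with $P\in\mathcal P$. Let $\theta=2\eta/(a+2\eta)$ and $R'=(1-\theta)R+\theta P$. Convexity gives $\mathrm{KL}(R'\|P)\le a$. Pinsker's inequality gives
$$\mathrm{TV}(R,R')\le\theta\sqrt{(a+2\eta)/2}\le\sqrt\eta.$$
Hence $R[h]\le\frac14+k\sqrt\eta=\frac13$.

Apply Theorem 5 with $m=1$, $r=a+2\eta$ and $A=\{U_n(h)\ge1/2\}$. Once $\varepsilon_n<1/6$, its conclusion is impossible, so $P^n(A)\le e^{-(n-1)r}$. This is at most $e^{-n(a+\eta)}$ once $n\eta\ge r$. ∎

The region $\mathcal R$ is clearly closed under decreasing either coordinate. Applying Lemma 6 to $h$ and to $1-h$ shows also that it is *open*: if $(a,b)\in\mathcal R$, then $(a+\eta,b+\eta)\in\mathcal R$ for some $\eta>0$.

The converse faces a different obstacle. The log-likelihood ratios over a KL ball need not be uniformly integrable, so no single sample size gives a uniform law of large numbers. However, each law can behave badly at only boundedly many scales. The proof is a truncation argument of Baum–Katz type.

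**Lemma 7.** *For $a\ge0$ and $\eta>0$ there is a finite constant $c(a,\eta)$ with the following property. Let $n_1,n_2,\dots$ be positive integers with $n_{i+1}\ge2n_i$. Let $\nu$ be a subprobability measure and $R$ a law with $\mathrm{KL}(R\|\nu)\le a$. If tests $\psi_i$ satisfy $\nu^{n_i}\psi_i\le e^{-n_i(a+\eta)}$, then*
$$\sum_iR^{n_i}\psi_i\le c(a,\eta).$$

*Proof.* Let $Y=\log(dR/d\nu)$, and take expectations under $R$. Since $R(Y<-u)\le e^{-u}$, we have $\mathbb EY_-\le1$ and $\mathbb EY_-^2\le2$. Hence $\mathbb EY_+\le a+1$.

For $n=n_i$, a change of measure gives
$$R^n\psi_i\le e^{-n\eta/2}+R^n\Big(\sum_{t\le n}Y(X_t)>n(a+\eta/2)\Big).$$
Put $v_n=\mathbb E(Y_+\wedge n)^2$. The probability that some $Y(X_t)$ exceeds $n$ is at most $nR(Y>n)\le v_n/n$. The variable $Y\wedge n$ has mean at most $a$ and second moment at most $v_n+2$. Chebyshev's inequality therefore gives
$$R^n\psi_i\le e^{-n\eta/2}+\frac{v_n}n+\frac{4(v_n+2)}{n\eta^2}.$$

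For every $y\ge0$, summing two geometric series gives
$$\sum_i\frac{(y\wedge n_i)^2}{n_i}=\sum_{n_i\le y}n_i+y^2\sum_{n_i>y}\frac1{n_i}\le4y.$$
Thus $\sum_iv_{n_i}/n_i\le4(a+1)$. Also $\sum_i1/n_i\le2$ and $\sum_ie^{-n_i\eta/2}\le2/\eta$. Adding these bounds proves the lemma. ∎

*Proof of Theorem 1.* For 1 ⇒ 2, let $h$ separate the two neighbourhoods. Apply Lemma 6 to $(h,\mathcal P,a)$ and to $(1-h,\mathcal Q,b)$. The implication 2 ⇒ 3 is trivial.

For 3 ⇒ 1, choose sample sizes $n_1,\dots,n_q$ at which the bounds hold, with $n_{i+1}\ge2n_i$. Define a kernel of order $n_q$ by
$$h(x)=\frac1q\sum_{i=1}^q\varphi_{n_i}(x_1,\dots,x_{n_i}).\tag{9}$$
By Lemma 7, $R[h]\le c(a,\eta)/q$ on $B(\mathcal P,a)$, and $R[h]\ge1-c(b,\eta)/q$ on $B(\mathcal Q,b)$. For large $q$, this kernel distinguishes the two sets.

*Stein.* If $0\le b<S$, then $(0,b)\in\mathcal R$, and the tests in statement 2 eventually have level $\alpha$. So the lower limit is at least $S$.

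Conversely, suppose the upper limit exceeds some $b\ge0$. Then, for some $\eta>0$ and infinitely many $n$, there are tests with $e_0\le\alpha$ and $e_1\le e^{-n(b+\eta)}$. The kernel (9) has mean at most $\alpha$ on $\mathcal P=B(\mathcal P,0)$. It has mean at least $1-c(b,\eta)/q$ on $B(\mathcal Q,b)$, which exceeds $\alpha$ for large $q$. Hence $(0,b)\in\mathcal R$, and $b\le S$.

*Hoeffding.* The lower limit is at least $H(a)$ by 1 ⇒ 2. If the upper limit exceeds $b\ge0$, then statement 3 holds at $(a',b)$ for every $0\le a'<a$. Hence $b\le H(a-)$.

*Chernoff.* Apply the equivalence with $a=b$. ∎

## 5. Proof of Theorem 2

Consider any countable family $(a_j,h_j)_{j\ge1}$ such that $R[h_j]\le1/4$ on $B(\mathcal P,a_j)$. Choose $n_j\ge j$ at least as large as the $n_0$ of Lemma 6 for $(a_j,h_j)$. Using the standard device of summing weighted tests, define
$$W_n=\frac12+\sum_j\ \sum_{n_j\le t\le n}\frac{2^{-j-1}}{t(t+1)}\,e^{ta_j}\,\mathbf 1\{U_t(h_j)>\tfrac12\}.\tag{10}$$
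This process is finite, adapted and nondecreasing. By Lemma 6, $\mathbb E_P\sup_nW_n\le1$ for all $P\in\mathcal P$. So $W$ is an e-process, and $\tau_\alpha$ has level $\alpha$. For fixed $j$ and $a<a_j$, and all large $n$,
$$U_n(h_j)>\tfrac12\quad\Longrightarrow\quad W_n>e^{na}.\tag{11}$$

Now let $(a_j,b_j)$ enumerate the rational points of $\mathcal R$, and let $h_j$ separate $B(\mathcal P,a_j)$ from $B(\mathcal Q,b_j)$.

**Proof of (1).** Given $(a,b)\in\mathcal R$, openness provides $j$ with $a_j>a$ and $b_j>b$. Lemma 6, applied to $1-h_j$, gives $\sup_QQ^n(U_n(h_j)\le1/2)\le e^{-nb}$ for large $n$. Combine this with (11).

**Proof of (2).** If $0\le b<S$, then $(a,b)\in\mathcal R$ for some $a>0$. For large $n$ we have $\{\tau_\alpha>n\}\subseteq\{W_n\le e^{na}\}$. So (1) shows that the lower limit is at least $S$.

For any level-$\alpha$ stopping time $\sigma$, the test $\mathbf 1\{\sigma\le n\}$ has $e_0\le\alpha$. Theorem 1 therefore bounds the upper limit by $S$.

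**Proof of (3).** Write $\ell=\log(1/\alpha)$. If $0<a<G$, then $(a,b)\in\mathcal R$ for some $b>0$. By (1), there is $n_*$ independent of $\alpha$ such that
$$\sup_QQ^\infty(\tau_\alpha>n)\le e^{-nb}\qquad\text{for }n\ge\max\{n_*,\ell/a\}.$$
Hence $\sup_Q\mathbb E_Q\tau_\alpha\le\ell/a+O(1)$.

Conversely, suppose that level-$\alpha$ stopping times satisfy $\sup_Q\mathbb E_Q\sigma_\alpha\le\ell/c$ along a sequence $\alpha\downarrow0$, for some $c>G$. Choose $c'\in(G,c)$ and put $n=\lfloor\ell/c'\rfloor$. The test $\mathbf 1\{\sigma_\alpha\le n\}$ has $e_0\le e^{-nc'}$. By Markov's inequality it has $e_1\le c'/c<1$. The Stein part of Theorem 1, with the hypotheses exchanged, gives $c'\le G$. This is a contradiction. ∎

## 6. Proofs of Theorems 3 and 4

Following Le Cam and Schwartz [9], identify a law $R$ with the point $(R[h])_h$ of the compact cube $[0,1]^{\{\text{kernels}\}}$. Closures in this section are taken in that cube. The next lemma is essentially theirs.

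**Lemma 8.** *Two sets of laws are distinguishable if and only if their closures are disjoint.*

*Proof.* A separating kernel is a continuous coordinate, so distinguishable sets have disjoint closures.

Conversely, suppose the closures of $\mathcal A$ and $\mathcal A'$ are disjoint. Their product is compact. It is covered by the open sets $\{(\rho,\rho'):|\rho_h-\rho'_h|>\delta\}$, as $h$ and $\delta>0$ vary. So there are $h_1,\dots,h_m$ and $\delta>0$ with
$$\max_j|R[h_j]-R'[h_j]|>\delta\qquad\text{for all }R\in\mathcal A,\ R'\in\mathcal A'.$$
Reject when $(U_n(h_j))_j$ is at sup-distance at least $\delta/2$ from $\{(R[h_j])_j:R\in\mathcal A\}$. By Chebyshev's inequality, both errors tend to zero uniformly. ∎

**Lemma 9.** *A law $R$ lies in the closure of $B(\mathcal P,a)$ if and only if $\mathrm{KL}(R\|\nu)\le a$ for some $\nu\in\mathcal P^\sharp$.*

*Proof.* Suppose such a $\nu$ exists but $R$ is outside the closure. Lemma 8 and Theorem 1 give $\eta>0$ and tests with $\sup_PP^n\varphi_n\le e^{-n(a+\eta)}$ for large $n$ and $R^n\varphi_n\to1$. By the definition of $\mathcal P^\sharp$, also $\nu^n\varphi_n\le e^{-n(a+\eta)}$. This contradicts Lemma 7.

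Conversely, take a net $R_i\to R$ with $\mathrm{KL}(R_i\|P_i)\le a$ and $P_i\in\mathcal P$. Let $g_i=1/(dR_i/dP_i)$, which is defined $R_i$-almost surely. Then $g_iR_i\le P_i$ as measures, and $\mathrm{KL}(R_i\|P_i)=\int(-\log g_i)\,dR_i$.

For integers $L\ge1$, put $\nu_{i,L}=(g_i\wedge L)R_i$. Then $\nu_{i,L}\le P_i$ and $\nu_{i,L}\le LR_i$. Since $\log_+u\le u$,
$$\mathrm{KL}(R_i\|\nu_{i,L})=\mathrm{KL}(R_i\|P_i)+\int\log_+(g_i/L)\,dR_i\le a+1/L.\tag{12}$$

By Tychonoff's theorem, pass to a subnet along which $\int h\,d\nu_{i,L}^k$ converges for every $L$, $k$ and $h$. The set function
$$\Lambda_{L,k}(A)=\lim_i\nu_{i,L}^k(A),\qquad A\in\mathcal B^{\otimes k},$$
is finitely additive. It is bounded by $L^kR^k$, because $R_i^k(A)\to R^k(A)$ for every such $A$. Hence it is countably additive.

Put $\nu_L=\Lambda_{L,1}$. The measures $\Lambda_{L,k}$ and $\nu_L^k$ agree on rectangles, so they are equal. Approximating a kernel $h$ uniformly by simple functions gives
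$$\int h\,d\nu_L^k=\lim_i\int h\,d\nu_{i,L}^k\le\sup_{P\in\mathcal P}P[h].$$
Thus $\nu_L\in\mathcal P^\sharp$. By (12) and lower semicontinuity, $\mathrm{KL}(R\|\nu_L)\le a+1/L$.

The measures $\nu_L$ increase to a measure $\nu$, which lies in $\mathcal P^\sharp$ by monotone convergence. Since $\nu\ge\nu_L$ for every $L$, we conclude that $\mathrm{KL}(R\|\nu)\le a$. ∎

**Lemma 10.** *If $\mathcal Q$ is setwise compact, then $B(\mathcal Q,b)$ is a compact subset of the cube.*

*Proof.* Take a net with $\mathrm{KL}(R_i\|Q_i)\le b$ and $Q_i\in\mathcal Q$. Pass to a subnet along which $Q_i\to Q\in\mathcal Q$ setwise and $R_i$ converges in the cube.

By the Dunford–Pettis theorem, the $\mu$-densities of $\mathcal Q$ are uniformly integrable. The data-processing bound
$$R_i(A)\log\frac1{Q_i(A)}\le b+\log2$$
shows that the densities $f_i=dR_i/d\mu$ are uniformly integrable too. For $A\in\mathcal B^{\otimes k}$ and any $L$,
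$$R_i^k(A)\le L^k\mu^k(A)+kR_i(f_i>L).$$
So the finitely additive set function $\lim_iR_i^k(A)$ tends to zero with $\mu^k(A)$. It is therefore a probability measure.

Call this measure $R$ when $k=1$. Comparing on rectangles, it equals $R^k$ for every $k$. Thus $R_i\to R$ in the cube, and $\mathrm{KL}(R\|Q)\le b$ by lower semicontinuity. ∎

*Proof of Theorem 3.* (a) By Lemma 8 and openness, a law that lies in the closure of $B(\mathcal P,a+\eta)$ for every $\eta>0$ also lies in the closure of $B(\mathcal P,a)$. With Lemma 9, this shows that the infimum defining $d$ is attained and that
$$d(R)\le a\iff R\in\overline{B(\mathcal P,a)}\iff R\in\overline{B(\mathcal P,a+\eta)}\text{ for all }\eta>0.\tag{13}$$
The last condition says that the lower semicontinuous envelope of $\inf_P\mathrm{KL}(\cdot\|P)$ is at most $a$ at $R$. So $d$ is that envelope. Also, (13) and Lemma 8 give $G=d(Q)$ when $\mathcal Q=\{Q\}$.

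Let $E\ge0$ satisfy $\sup_PP^nE\le1$, and let $\nu\in\mathcal P^\sharp$. Truncation and monotone convergence give $\nu^nE\le1$. Jensen's inequality then gives $Q^n\log E\le n\,\mathrm{KL}(Q\|\nu)$. Hence $\Gamma(Q)\le d(Q)$.

For $0<a<G$, the process of Theorem 2 satisfies $W_n\ge1/2$ and $Q^n(W_n>e^{na})\to1$. Taking $E=W_n$ gives $\Gamma(Q)\ge a$. Since also $\Gamma(Q)\ge0$, we obtain $\Gamma(Q)\ge G=d(Q)$.

(b) By Lemmas 8 and 10, $(a,b)\notin\mathcal R$ exactly when some law $R\in B(\mathcal Q,b)$ lies in the closure of $B(\mathcal P,a)$. By Lemma 9, this means that there are $R$, $Q\in\mathcal Q$ and $\nu\in\mathcal P^\sharp$ with
$$\mathrm{KL}(R\|Q)\le b,\qquad\mathrm{KL}(R\|\nu)\le a.$$
By openness, $H(a)$ is the least such $b$. Finally, $\mathrm{KL}(R\|\nu)\le0$ forces $\nu=R$ when $\nu$ is a subprobability measure. This gives the formula for $S$. ∎

*Proof of Theorem 4.* The set $D$ of laws $R\ll\mu$ is separable in total variation. Fix a rational $a\ge0$. For each $R\in D$ with $d(R)>a$, (13) and Lemma 8 provide a kernel $h$ separating $B(\mathcal P,a)$ from $\{R\}$. The sets $\{R':R'[h]>2/3\}$ are open in total variation. By the Lindelöf property, countably many of them cover $\{R\in D:d(R)>a\}$.

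Collect these kernels, over all rational $a$, into a family $(a_j,h_j)$. Define $W$ by (10).

Fix $Q\in D$ and a point $(a,b)$ in the region $\mathcal R$ for $\mathcal P$ against $\{Q\}$. Choose $(a',b')\in\mathcal R$ with $a'>a$ rational and $b'>b$. Every $R\in B(\{Q\},b')$ belongs to $D$ and has $d(R)>a'$. The sets $\{R:R[h_j]>2/3\}$ are also open in the topology of the cube. By Lemma 10, there is a finite set $F$ of indices with $a_j=a'$ such that
$$\max_{j\in F}R[h_j]>2/3\qquad\text{for all }R\in B(\{Q\},b').$$
Apply Theorem 5 to these finitely many kernels and the law $Q$. For large $n$ it gives
$$Q^n\Big(\max_{j\in F}U_n(h_j)\le\tfrac12\Big)\le e^{-(n-1)b'}\le e^{-nb}.$$
Together with (11), this proves (1). Statements (2) and (3) follow from (1) as in Section 5. ∎

## 7. Three applications

### 7.1 Label-invariant hypotheses on an infinite alphabet

Let $\mathsf X=\mathbb N$, and let $\mathcal P$ and $\mathcal Q$ be invariant under permutations of the labels. This is the setting of testing symmetric properties of distributions. Neither class is setwise compact, and neither need be convex. Write $R^\downarrow$ for the masses of $R$ in decreasing order.

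**Corollary 11.** *Exponents exceeding $(a,b)$ are achievable if and only if*
$$\inf\{\|R^\downarrow-R'^\downarrow\|_\infty:\ R\in B(\mathcal P,a),\ R'\in B(\mathcal Q,b)\}>0.$$

*Proof.* The empirical law satisfies $\mathbb E\|\hat R_n-R\|_2^2\le1/n$, and sorting is a contraction in the sup norm. So a positive infimum makes the neighbourhoods distinguishable.

Conversely, suppose the infimum is zero, and fix a kernel $h$ of order $k$. Choose $R,R'$ in the two neighbourhoods with $\|R^\downarrow-R'^\downarrow\|_\infty\le\delta$. For $2\le j\le k$, the power sums $\sum_xR(x)^j$ and $\sum_xR'(x)^j$ differ by at most $2j\delta$. The probability of each pattern of ties among $k$ observations is a polynomial in these sums. So the two laws of the pattern differ by $O_k(\delta)$.

Choose $N\ge k$ so that both laws give $\{1,\dots,N\}$ mass at least $1-\delta$. Relabel that set by a uniformly random permutation. For a sample within the set, the law of the relabelled sample depends only on its pattern of ties. Hence the averages of $R[h]$ and $R'[h]$ over relabellings differ by $O_k(\delta)$.

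Both neighbourhoods are invariant under relabelling, and $\delta$ is arbitrary. So $h$ does not distinguish them. Now apply Theorem 1. ∎

### 7.2 A null for which the usual formulas fail

Let $\lambda$ be Lebesgue measure on $[0,1)$ and $s_m$ the $m$-th Rademacher function. Let $\gamma_{m,\theta}$ be uniform on the $m$ points $\theta+i/m \pmod 1$. Take
$$\mathcal P=\Big\{\tfrac12\big(1+\tfrac12s_m\big)\lambda+\tfrac12\gamma_{m,\theta}:\ m\ge1,\ \theta\in[0,1)\Big\}.$$
Every member has $\mathrm{KL}(\lambda\|P)=\log2+\frac12\log\frac43$. Projecting onto the weak closure of $\mathcal P$ gives $0$, since that closure contains $\lambda$. The true growth rate lies strictly between these values:
$$\Gamma(\lambda)=\log2.$$

For the upper bound, the bounded densities $(1+s_m/2)^{\otimes k}$ converge weakly to $1$ in $L^1(\lambda^k)$. Hence $\lambda/2\in\mathcal P^\sharp$.

For the lower bound, consider the event that no two of $k$ observations differ by a rational number. It has full $\lambda^k$-measure, and probability at most $(k+1)2^{-k}$ under every $P\in\mathcal P$. Letting $k\to\infty$, the absolutely continuous part of any $\nu\in\mathcal P^\sharp$ has mass at most $1/2$. Thus $\mathrm{KL}(\lambda\|\nu)\ge\log2$, and Theorem 3 gives the claim.

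### 7.3 High-confidence estimation is robust estimation

The same two lemmas determine the minimax error exponent for any real parameter in any i.i.d. model.

**Corollary 12.** *Let $\vartheta:\mathcal P\to\mathbb R$ be any functional, and let $\epsilon,a\ge0$. The following are equivalent.*

1. *There are $\eta>0$ and estimators $T_n$ such that $\sup_{P\in\mathcal P}P^n(|T_n-\vartheta(P)|>\epsilon)\le e^{-n(a+\eta)}$ for all large $n$.*
2. *There is an estimator $T$, on some fixed number $k$ of observations, such that $R^k(|T-\vartheta(P)|>\epsilon)\le1/4$ whenever $P\in\mathcal P$ and $\mathrm{KL}(R\|P)\le a$.*

*Proof.* Given statement 2, let $T_n$ be the lower median of $T$ over all ordered subsamples of size $k$. Put $h_P=\mathbf 1\{|T-\vartheta(P)|>\epsilon\}$. If $|T_n-\vartheta(P)|>\epsilon$, then $U_n(h_P)\ge1/2$. Apply Lemma 6 to $h_P$ and $\{P\}$. Its constants depend only on $k$ and $a$, so the bound is uniform in $P$.

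Given statement 1, let $T$ be the lower median of $T_{n_1},\dots,T_{n_q}$, where $n_1$ is large and $n_{i+1}\ge2n_i$. If $T$ errs by more than $\epsilon$, then at least $q/2$ of these estimators do. By Lemma 7 and Markov's inequality, this has $R$-probability at most $2c(a,\eta)/q$. Take $q$ large. ∎

## 8. Scope

Theorems 1–4 are first-order statements about i.i.d. data. They give no general bound on the order of a separating kernel, and hence no uniform speed of convergence to the exponents. At the countably many jumps of $H$, only the two-sided bound of Theorem 1 is claimed. When neither hypothesis is setwise compact, the general answer is the distinguishability criterion of Theorem 1, or equivalently the closure criterion of Lemma 8.
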